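\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\frn}{\mathfrak n}
\newcommand{\fra}{\mathfrak a}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The range of the Strominger system on nilmanifolds]{The range of the Strominger system with Chern connection on six-dimensional nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equivalence classes of invariant balanced metrics on 6-nilmanifolds all of whose members solve the Strominger system with the Chern connection, a given $\alpha'>0$ and a non-flat instanton of a given rank. The instanton is not assumed to be invariant. The solutions live on the 3-step nilmanifold $N$ and meet every balanced class. Some invariant balanced metrics on $N$ solve the system for no instanton at all, but each of them is a uniform limit of smooth solutions with constant dilaton and non-flat instanton.
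\end{abstract}

\maketitle

\section{Introduction}

\noindent Nilmanifolds are among the few compact non-K\"ahler manifolds on which the equations of Strominger and Hull \cite{Str,Hull} can be solved explicitly. In this paper the dilaton is constant, $\alpha'$ is positive, and the anomaly cancellation condition is taken with respect to the Chern connection, as in the work of Fu and Yau \cite{FY}. An invariant metric on a non-toral 6-nilmanifold can then be a solution only if the underlying Lie algebra is $\frn=(0,0,0,12,23,14-35)$. We write $N$ for any nilmanifold with this Lie algebra.

Ugarte and Villacampa \cite{UV1} classified the invariant balanced metrics on $N$. They are described by coefficients $r,s,t>0$ and $v\in\mathbb C$ (see \eqref{F} below), and their equivalence classes depend on the three parameters $r$, $s/t$ and $|v|/t^2$. Family I corresponds to $v=0$ and Family II to $v\neq0$. Starting from a solution with flat instanton found in \cite{FIUV}, they solved the system in Family I for $s\geq t$, with non-flat instanton when $s>t$, and in Family II for $s=t$, with flat instanton \cite[Theorems 4.2 and 4.4]{UV1}. These are two surfaces in the three-dimensional parameter space. Later work produced simultaneous solutions on $N$ for the Chern and Bismut connections \cite{UV2}, solutions for the Chern connection on a solvmanifold \cite{OUV}, and Chern-flat solutions in prescribed balanced classes of the Nakamura manifold \cite{OU}. As far as we know, the set of metrics on $N$ found in \cite{UV1} has been neither enlarged nor shown to be maximal. Our aim is to find the exact range.

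In Theorem~\ref{main} we prove that every invariant balanced metric with $s>t$, in either family, is a solution with non-flat instanton for $\alpha'=2r^2s^2/t^2$, and that these conditions are necessary if the instanton is invariant. They remain necessary for arbitrary instantons of any fixed rank, provided that one asks for a solution on the whole equivalence class of the metric, as the theorems of \cite{UV1} give. It follows that for each $\alpha'>0$ every balanced class of $N$ contains solutions with non-flat instanton (Corollary~\ref{classes}).

One could still hope that every individual invariant balanced metric is a solution, once all bundles of all ranks are allowed. Theorem~\ref{none} disproves this. However, Theorem~\ref{dense} shows that it becomes true after an arbitrarily small perturbation in the $C^0$ norm: every invariant balanced metric on $N$ is a uniform limit of smooth solutions with constant dilaton and non-flat instanton, having the same volume form and the same balanced class. The case that we leave undecided is stated in Remark~\ref{open}.

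Section~\ref{balanced} recalls the invariant balanced metrics and includes them in a family of cohomogeneity one. In Section~\ref{anomaly} we compute the Pontrjagin form of the Chern connection for this family and prove two rigidity results for instantons. Section~\ref{solutions} contains the theorems. Reducing the anomaly condition by means of an explicit $\partial\db$-potential for the Pontrjagin form is a device used in \cite{FY,FHP}, and the rapid oscillations in Theorem~\ref{dense} are modelled on those of Nash \cite{Nash}.

\section{Balanced Hermitian metrics on the nilmanifold $N$}\label{balanced}

\noindent We identify a Hermitian metric with its fundamental form $F$, which is \emph{balanced} if $dF^2=0$. We abbreviate $\omega^j\wedge\overline{\omega^k}$ to $\omega^{j\bar k}$, omit the wedge between 2-forms, and put $d^c=i(\db-\partial)$.

\begin{prop}[{\cite{UV1}, \cite[Proposition 2.3]{UV2}}]\label{normal}
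Let $(J,F)$ be an invariant balanced structure on a non-toral $6$-nilmanifold. There is an invariant $(1,0)$-basis $\{\omega^j\}$ for which one of the following holds:
\begin{enumerate}[\rm(i)]
\item $d\omega^1=d\omega^2=0$ and $d\omega^3\in\bigwedge^2\langle\omega^1,\omega^2,\omega^{\bar1},\omega^{\bar2}\rangle$;
\item the Lie algebra is $\frn$ and, with $\eps=\pm1$,
\begin{gather}
d\omega^1=0,\qquad d\omega^2=\omega^{13}+\omega^{1\bar3},\qquad d\omega^3=i\eps(\omega^{1\bar2}-\omega^{2\bar1}),\label{str}\\
2F=i(r^2\omega^{1\bar1}+s^2\omega^{2\bar2}+t^2\omega^{3\bar3})+v\,\omega^{2\bar3}-\bar v\,\omega^{3\bar2},\label{F}
\end{gather}
where $r,s,t>0$, $v\in\mathbb C$ and $\Delta:=s^2t^2-|v|^2>0$.
\end{enumerate}
\end{prop}

Two invariant $J$-Hermitian metrics are \emph{equivalent} if they differ by an automorphism of the Lie algebra commuting with $J$. By \cite[Lemma 2.9]{UV1}, the bases satisfying \eqref{str} are $\{e^{i\theta}\omega^1,\ e^{i\theta}(c\,\omega^2+c'\omega^1),\ c\,\omega^3\}$ with $\theta,c,c'$ real and $c\ne0$. Hence $r$, $s/t$ and $|v|/t^2$ are complete invariants of \eqref{F}.

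Write $N=\Gamma\backslash G$ with $G$ simply connected, and let $\{Z_j\}$ be dual to $\{\omega^j\}$. There are homomorphisms $z\colon G\to\mathbb C$ and $x\colon G\to\mathbb R$ with $dz=\omega^1$ and $dx=\Re\omega^3$. The kernel $U$ of $z$ is isomorphic to $\mathbb R^4$, and we denote its Lie algebra by $\fra$.

\begin{lemma}\label{lattice}
The groups $\Gamma\cap U\subset U$ and $z(\Gamma)\subset\mathbb C$ are lattices, and $x(\Gamma)=\ell\,\mathbb Z$ for some $\ell>0$.
\end{lemma}

\begin{proof}
It suffices to see that $\fra$ and $\mathbb R\,dx$ are rational for the rational structure defined by $\Gamma$. The ideal $\fra$ is the centralizer of $[\frn,\frn]$. If $V_1\subset\frn^*$ is the space of closed forms and $V_2=\{\alpha\in\frn^*\mid d\alpha\in\bigwedge^2V_1\}$, then $\mathbb R\,dx=\{\alpha\in V_1\mid\alpha\wedge dV_2=0\}$.
\end{proof}

We shall use the real forms
$$\nu=\Im\omega^3,\qquad \gamma=d\nu=\eps(\omega^{1\bar2}-\omega^{2\bar1}),\qquad \sigma_j=\tfrac i2\,\omega^{j\bar j}.$$
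They satisfy $d^cx=\nu$, $\sigma_3=dx\wedge\nu$, $\sigma_1\gamma=0$ and $\gamma^2=-8\sigma_1\sigma_2$. On $G$ the $(1,0)$-forms $\phi^1=\omega^1$ and $\phi^2=\omega^2+2x\,\omega^1$ are closed, and $\gamma=\eps(\phi^{1\bar2}-\phi^{2\bar1})$. For any function $f=f(x)$ and $j=1,2$ we have
\begin{equation}\label{rules}
dd^c(f\sigma_3)=-f'\sigma_3\gamma-f\gamma^2,\qquad dd^c(f\gamma)=-dd^c(f'\sigma_3),\qquad dd^c(f\omega^3\wedge\phi^{\bar j})=0.
\end{equation}
Indeed, $d^c(f\sigma_3)=-f\nu\wedge\gamma$, the $(1,1)$-form $f\gamma+f'\sigma_3=d(f\nu)$ is closed, and $f\omega^3\wedge\phi^{\bar j}$ is $\partial$-closed. Substituting $\omega^2=\phi^2-2x\phi^1$ we also get
\begin{equation}\label{ddc}
dd^c\sigma_2=8\sigma_1\sigma_3,\qquad dd^c\sigma_3=8\sigma_1\sigma_2,\qquad dd^c\omega^{j\bar k}=0\ \text{ for }(j,k)\ne(2,2),(3,3).
\end{equation}

The Bott--Chern cohomology of $(N,J)$ is computed by invariant forms \cite{R,An}, and $H^{1,1}_{BC}$ is spanned by $\sigma_1$ and $\gamma$ \cite[Section 3]{LUV}. The \emph{symmetrization} of a form \cite{Be} is obtained by averaging over $N$ its coefficients in an invariant basis. It commutes with $d$ and $J$, so a closed form and its symmetrization have the same Bott--Chern class.

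Now let $r,s,t,v$ be smooth $\ell$-periodic functions of $x$, with $r,s,t,\Delta>0$, and let $u$ be another such function with complex values. Put $\psi=\omega^2+u\,\omega^1$ and $\sigma_\psi=\frac i2\psi\wedge\bar\psi$. By Lemma~\ref{lattice},
\begin{equation}\label{Fx}
F=r^2\sigma_1+s^2\sigma_\psi+t^2\sigma_3+\Re(v\,\psi\wedge\omega^{\bar3})
\end{equation}
is a Hermitian metric on $N$. It reduces to \eqref{F} when $u=0$ and the other coefficients are constant.

\begin{lemma}\label{bal}
The volume form of \eqref{Fx} is $r^2\Delta\,\sigma_1\sigma_2\sigma_3$. The metric is balanced if and only if $r^2v$ is constant and $(r^2s^2)'=4\eps\Delta\Im u$.
\end{lemma}

\begin{proof}
The first assertion follows from
\begin{equation}\label{F2}
\tfrac12F^2=r^2\sigma_1\big(s^2\sigma_2+t^2\sigma_3+\Re(v\,\omega^{2\bar3})\big)+\Delta\,\sigma_\psi\sigma_3 .
\end{equation}
The product of $\sigma_1$ with any invariant form is closed. Moreover $d\psi=(u'-2)dx\wedge\omega^1$, $d\sigma_3=-dx\wedge\gamma$ and $\sigma_\psi\gamma=4\eps(\Im u)\sigma_1\sigma_2$. Therefore
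$$\tfrac12dF^2=dx\wedge\sigma_1\Big[\big((r^2s^2)'-4\eps\Delta\Im u\big)\sigma_2+\Re\big((r^2v)'\omega^{2\bar3}\big)\Big].$$
\end{proof}

\section{The anomaly cancellation condition with constant dilaton}\label{anomaly}

\noindent Let $(M,J)$ be a compact complex threefold with a holomorphic volume form $\Psi$. The gravitino and dilatino equations amount to $d(\|\Psi\|_F F^2)=0$, and the dilaton is constant exactly when $\|\Psi\|_F$ is constant \cite{Str,LY}. For a unitary connection with curvature $R$ we put $P=\tr(R\wedge R)$, with the complex trace. By a \emph{solution} we mean a triple $(F,A,\alpha')$ such that:
\begin{enumerate}[(a)]
\item $F$ is balanced and $\|\Psi\|_F$ is constant;
\item $A$ is an \emph{instanton}, that is, a unitary connection on a Hermitian vector bundle whose curvature $R^A$ has type $(1,1)$ and satisfies $R^A\wedge F^2=0$;
\item $\alpha'>0$ and the Chern connection $\nabla^c$ of $F$ satisfies
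\begin{equation}\label{AC}
dd^cF=\frac{\alpha'}4\big(P(\nabla^c)-P(A)\big).
\end{equation}
\end{enumerate}
This is the normalization of \cite{UV1}, in whose notation $dT=-dd^cF$ and $8\pi^2p_1=-P$. On $N$ the form $\Psi$ is a constant multiple of $\omega^{123}$, and the flux $T$ is non-zero because $N$ has no K\"ahler metric. An instanton is \emph{invariant} if it is given on a trivial bundle by a matrix of invariant 1-forms.

Given a coframe with $F=\frac i2\sum\theta^{j\bar j}$, write the curvature of an instanton as $R^A=\frac12\sum M_{j\bar k}\theta^{j\bar k}$. Then $M_{j\bar k}^*=M_{k\bar j}$ and $\sum M_{j\bar j}=0$. For $j\ne k$, the coefficient of $(\frac i2\theta^{j\bar j})(\frac i2\theta^{k\bar k})$ in $P(A)$ is $P_{jk}=2|M_{j\bar k}|^2-2\tr(M_{j\bar j}M_{k\bar k})$, where $|\cdot|$ is the Hilbert--Schmidt norm. Hence
\begin{equation}\label{pos}
P_{13}+P_{23}=2\sum_j|M_{j\bar3}|^2,\qquad P_{12}+P_{13}+P_{23}=\sum_{j,k}|M_{j\bar k}|^2.
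\end{equation}
In particular $P(A)\wedge F$ is a positive multiple of $|R^A|^2F^3$.

The next result is a form of the obstruction found in \cite{BBFTY} for torus bundles over a torus. We include the short proof.

\begin{prop}\label{nilp}
In case {\rm(i)} of Proposition~\ref{normal} there is no solution $(F,A,\alpha')$.
\end{prop}

\begin{proof}
By the Gram--Schmidt process we may assume that $\{\omega^j\}$ is unitary. The entries of the connection matrix $\Theta$ of $\nabla^c$ are then constant combinations of $\omega^1,\omega^2$ and their conjugates, so they are closed. Thus $P(\nabla^c)=\tr\Theta^4=0$, and \eqref{AC} gives $dd^cF\wedge F\le0$. But $\partial F$ is a non-zero primitive $(2,1)$-form, so $\int dd^cF\wedge F=-2i\int\partial F\wedge\db F>0$.
\end{proof}

\subsection{The Pontrjagin form of the Chern connection}

Let $H_0$ be the matrix of the metric \eqref{Fx} in the frame dual to $\{\omega^1,\psi,\omega^3\}$. It is block diagonal, with blocks of sizes 1 and 2, and depends only on $r,s,t,v$. Put $\kappa=\tr\big((H_0^{-1}H_0')^2\big)$, and note that $\kappa\ge(2r'/r)^2$.

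\begin{prop}\label{chern}
For the metric \eqref{Fx} we have $P(\nabla^c)=dd^c\beta$, where
$$\beta=\frac{2t^4}{\Delta}\,\sigma_1+\frac{2t^2}{r^2}\big(\sigma_\psi+\eps(\Im u)\gamma\big)+\Big(\frac{s^2}{2r^2}|u'-2|^2+\frac\kappa4\Big)\sigma_3.$$
In particular, every invariant balanced metric \eqref{F} satisfies
\begin{equation}\label{inv}
P(\nabla^c)=\frac{16}{r^2}\,\sigma_1(s^2\sigma_2+t^2\sigma_3),\qquad dd^cF=8\,\sigma_1(t^2\sigma_2+s^2\sigma_3).
\end{equation}
\end{prop}

\begin{proof}
We work on $G$, in the frame dual to $\{\phi^1,\phi^2,\omega^3\}$. Let $H(x)$ be the matrix of the metric and $K=H^{-1}H'$. The $(0,1)$-part $B$ of the connection matrix has only two non-zero entries, $B^3_1=i\eps\phi^{\bar2}$ and $B^3_2=-i\eps\phi^{\bar1}$, so $dB=0$. The $(1,0)$-part is $C=\frac12K\omega^3-B^\dagger$, where $B^\dagger=H^{-1}B^*H$. As the curvature has type $(1,1)$,
$$R=\db C+B\wedge C+C\wedge B,\qquad \partial C=-C\wedge C.$$
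The Bianchi identity gives $P(\nabla^c)=\db\tr(C\wedge R)$, and
$$\tr(C\wedge R)=\tr(C\wedge\db C)+2\tr(B\wedge C\wedge C)=\tr(C\wedge\db C)+2\,\partial\tr(B\wedge C).$$
Using $2\db\partial=i\,dd^c$ and the last identity in \eqref{rules}, we obtain
\begin{equation}\label{split}
P(\nabla^c)=\tr(\db C\wedge\db C)+dd^c\big(i\tr(B^\dagger\wedge B)\big).
\end{equation}

Since $(B^\dagger)'=-[K,B^\dagger]$, we have $\db C=\frac i2(K'\sigma_3+K\gamma)+\frac12\omega^{\bar3}\wedge[K,B^\dagger]$. The last summand contributes nothing to the trace of the square, because $\omega^{\bar3}\wedge\sigma_3=0$ and $\tr(K[K,B^\dagger])=0$. By \eqref{rules}, the first term in \eqref{split} is therefore $\frac14dd^c\big(\tr(K^2)\sigma_3\big)$. Now $\psi=\phi^2+(u-2x)\phi^1$, so in the frame dual to $\{\omega^1,\psi,\omega^3\}$ the endomorphism $K$ is $H_0^{-1}H_0'+E+E^\dagger$, with $E=(u'-2)Z_2\otimes\omega^1$. As $E$ maps the first block to the second,
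$$\tr(K^2)=\kappa+2|u'-2|^2s^2/r^2 .$$

For the second term put $\tilde\psi=\omega^2+\bar u\,\omega^1$. Then
$$B=i\eps\,(Z_3\otimes\omega^1)\,\overline{\tilde\psi}-i\eps\,(Z_3\otimes\psi)\,\omega^{\bar1}.$$
The two endomorphisms in brackets are orthogonal, with squared norms $t^2/r^2$ and $t^4/\Delta$. Hence $i\tr(B^\dagger\wedge B)=\frac{2t^2}{r^2}\sigma_{\tilde\psi}+\frac{2t^4}\Delta\sigma_1$, and $\sigma_{\tilde\psi}=\sigma_\psi+\eps(\Im u)\gamma$. This proves the formula for $\beta$, and \eqref{inv} follows from \eqref{ddc}.
\end{proof}

\subsection{Instantons on $N$}

Fix $n\ge1$ and a Hermitian $n\times n$ matrix $\Xi$ with $\tr\Xi^2=1$. For a real $\ell$-periodic function $\mu(x)$, possibly constant, let
$$A_\mu=d+i\mu\,\Xi\,\nu .$$
If $n=3$ and $\tr\Xi=0$, this can be regarded as an SU(3)-connection on the tangent bundle, as in \cite{UV1}.

\begin{lemma}\label{Amu}
Suppose that \eqref{Fx} is balanced and that $\mu r^2s^2$ is constant. Then $A_\mu$ is an instanton, it is non-flat if $\mu\ne0$, and $P(A_\mu)=dd^c(\mu^2\sigma_3)$.
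\end{lemma}

\begin{proof}
The curvature is $i\Xi\,d(\mu\nu)=i\Xi(\mu'\sigma_3+\mu\gamma)$, which has type $(1,1)$. By \eqref{F2}, $d(\mu\nu)\wedge F^2=d(\mu\nu\wedge F^2)=2(\mu r^2s^2)'\sigma_1\sigma_2\sigma_3=0$. The last assertion follows from \eqref{rules}.
\end{proof}

In the rest of this section $F$ is the invariant metric \eqref{F}. We call an instanton \emph{standard} if $R^A=iS\gamma$ for a parallel Hermitian endomorphism $S$. In that case $A-iS\nu$ is flat and $P(A)=8\tr(S^2)\sigma_1\sigma_2$.

\begin{lemma}\label{kernel}
An instanton with $Z_3\lrcorner R^A=0$ is standard.
\end{lemma}

\begin{proof}
Taking adjoints gives $Z_{\bar3}\lrcorner R^A=0$, so $R^A=\sum_{j,k\le2}R_{j\bar k}\omega^{j\bar k}$. By \eqref{F2}, the instanton condition is $\Delta R_{1\bar1}+r^2t^2R_{2\bar2}=0$. Contracting the Bianchi identity with $Z_3$ and writing $D=\nabla^A_{Z_3}$, we get
$$DR_{2\bar2}=0,\qquad DR_{1\bar2}=DR_{2\bar1}=R_{2\bar2},\qquad DR_{1\bar1}=R_{1\bar2}+R_{2\bar1}.$$
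The first equation and the instanton condition imply $DR_{1\bar1}=0$, so $R_{1\bar2}+R_{2\bar1}=0$. Applying $D$ once more gives $R_{2\bar2}=0$, and then $R_{1\bar1}=0$. Thus $R^A=iS\gamma$. Finally $d_AS\wedge\gamma=0$ forces $d_AS=0$, since $\gamma$ has rank 4.
\end{proof}

Let $\mathcal H=z^{-1}(z(\Gamma))$, the closed subgroup of $G$ generated by $\Gamma$ and $U$.

\begin{prop}\label{symmetric}
Let $A$ be an instanton on $G$ which is isomorphic to its pullback by the left translation $L_h$ for every $h\in\mathcal H$. Then $A$ is standard.
\end{prop}

\begin{proof}
The group $\mathcal H$ permutes the finitely many isomorphism classes of irreducible summands of $A$. The kernel $\mathcal H'$ of this action has finite index, and it contains $U$ because $U$ is divisible. It suffices to treat one summand, so we assume that $A$ is irreducible and isomorphic to $L_h^*A$ for $h\in\mathcal H'$.

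The automorphisms of $A$ covering elements of $\mathcal H'$ form a closed group of isometries of the unitary frame bundle. This is a second countable Lie group mapping onto $\mathcal H'$, so its Lie algebra maps onto $\fra$. Thus for $X\in\fra$ the right-invariant field $X^r$ lifts to an infinitesimal automorphism of $A$. If $R_0$ is the trace-free part of $R^A$, we obtain a trace-free skew-Hermitian endomorphism $m_X$ with
$$d_Am_X=X^r\lrcorner R_0 .$$
It is unique by irreducibility. Since $U$ is normal, the fields $X^r$ trivialize the distribution $\ker\omega^1$. Hence $\varphi(X^r)=m_X$ defines an endomorphism-valued linear form $\varphi$ on that distribution, which by uniqueness is preserved by all the automorphisms above. So for a left-invariant field $W\in\fra_{\mathbb C}$ the function $|\varphi(W)|^2$ is $\mathcal H'$-invariant, and it attains its maximum. Since left-invariant fields $Y$ commute with the fields $X^r$,
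$$\nabla^A_Y\big(\varphi(W)\big)=\varphi([Y,W])+R_0(W,Y).$$

If $Y$ and $W$ have type $(0,1)$ the last term vanishes, and the only non-zero bracket among the $Z_{\bar j}$ is $[Z_{\bar1},Z_{\bar3}]=-Z_{\bar2}$. Therefore $\xi=\varphi(Z_{\bar2})$ is holomorphic. The Bochner formula for an instanton \cite{Ko} says that $dd^c|\xi|^2\wedge F^2$ is a positive multiple of $|\nabla^A\xi|^2F^3$. By the maximum principle $\xi$ is parallel, and being trace-free it is zero. Then $\varphi(Z_{\bar3})$ is holomorphic, and it vanishes for the same reason. Thus $\varphi=0$, so $R_0$ is a multiple of $\sigma_1$, and $R_0\wedge F^2=0$ gives $R_0=0$.

We conclude that $R^A=i\rho\,{\rm Id}$ for a closed real $(1,1)$-form $\rho$, which descends to the nilmanifold $(\Gamma\cap\mathcal H')\backslash G$. There $\rho=c\,\sigma_1+\tau\gamma+dd^cf$, with $c,\tau$ constant. Since $\rho\wedge F^2=\gamma\wedge F^2=0$, integration gives $c=0$, and then $f$ is constant by the maximum principle.
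\end{proof}

\section{Heterotic compactifications on $N$}\label{solutions}

\noindent By \eqref{inv}, for an invariant balanced metric on $N$ the condition \eqref{AC} reads
\begin{equation}\label{ab}
P(A)=\sigma_1(a\,\sigma_2+b\,\sigma_3),\qquad a=\frac{16s^2}{r^2}-\frac{32t^2}{\alpha'},\qquad b=\frac{16t^2}{r^2}-\frac{32s^2}{\alpha'}.
\end{equation}
We study this equation first, and afterwards allow the metric to vary in the family \eqref{Fx}.

\subsection{Solutions with invariant metric}

The following result makes no assumption on the bundle or on the instanton.

\begin{prop}\label{bound}
Let $F$ be given by \eqref{F}. Every solution $(F,A,\alpha')$ satisfies
$$\alpha'\ \ge\ 2r^2\max\{s^2/t^2,\ t^2/s^2\}.$$
Moreover, $\alpha'=2r^2s^2/t^2$ if and only if $A$ is standard. The solutions with this value of $\alpha'$ are exactly the standard instantons with
\begin{equation}\label{tau}
\tr(S^2)=\frac{2(s^4-t^4)}{r^2s^2}.
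\end{equation}
\end{prop}

\begin{proof}
Choose a unitary coframe with $\theta^1=r\omega^1$ and whose third dual vector is $Z_3/t$. By \eqref{ab}, $P_{23}=0$ and $P_{13}=b/(r^2t^2)$. So \eqref{pos} shows that $b\ge0$, with equality if and only if $Z_3\lrcorner R^A=0$. The same argument with $Z_2/s$ gives $a\ge0$. These two inequalities are the stated bound. By Lemma~\ref{kernel}, $A$ is standard if and only if $b=0$, that is, $\alpha'=2r^2s^2/t^2$. In this case $a=16(s^4-t^4)/(r^2s^2)$, and \eqref{ab} becomes \eqref{tau}.
\end{proof}

\begin{thrm}\label{main}
Let $(J,F)$ be an invariant balanced structure on a non-toral $6$-nilmanifold, and let $\alpha'>0$ and $n\ge1$. The following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item the Lie algebra is $\frn$, and in \eqref{F} we have $s>t$ and $\alpha'=2r^2s^2/t^2$;
\item there is a solution $(F,A,\alpha')$ with $A$ invariant, non-flat and of rank $n$;
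\item for every invariant metric $\tilde F$ equivalent to $F$ there is a solution $(\tilde F,\tilde A,\alpha')$, where $\tilde A$ is a non-flat instanton on some bundle of rank $n$.
\end{enumerate}
When they hold, one can take $A=A_\tau$, with $\tau$ constant and $\tau^2=2(s^4-t^4)/(r^2s^2)$.
\end{thrm}

\begin{proof}
The instanton $A_\tau$ is standard with $S=\tau\Xi$, so (i) implies (ii) by Proposition~\ref{bound}. Pulling back by automorphisms of the Lie algebra shows that (ii) implies (iii).

Assume (iii). The Lie algebra is $\frn$ by Proposition~\ref{nilp}. For $\lambda>0$ let $\delta_\lambda$ be the holomorphic automorphism of $G$ that pulls $(\omega^1,\omega^2,\omega^3)$ back to $(\omega^1,\lambda\omega^2,\lambda\omega^3)$. It preserves $z$ and acts on $U$ as multiplication by $\lambda$. The metric $\delta_\lambda^*F$ is equivalent to $F$, and $(N,\delta_\lambda^*F)$ is isomorphic to $(\delta_\lambda(\Gamma)\backslash G,F)$. Taking $\lambda=1/k$ we obtain instantons $A^k$ of rank $n$ on $(G,F)$ which satisfy \eqref{ab} and are equivariant under $\Gamma_k=\delta_{1/k}(\Gamma)$. By Lemma~\ref{lattice}, every $h\in\mathcal H$ is a limit of elements $h_k\in\Gamma_k$.

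By \eqref{pos} and \eqref{ab}, the pointwise norm of the curvature of $A^k$ is a constant independent of $k$. Uhlenbeck's theorem \cite{Uh} then provides Coulomb gauges on small balls, with uniform $W^{1,p}$ bounds for any given finite $p>6$. An instanton satisfies $*R^A=-R^A\wedge F$, hence $d_A{*R^A}=-R^A\wedge dF$. This is the Yang--Mills equation with a lower order term, so elliptic regularity bounds all derivatives in these gauges. By the usual patching argument \cite{We}, a subsequence converges smoothly on compact sets, after gauge transformations, to an instanton $A^\infty$ on $G$ which satisfies \eqref{ab}.

The unitary gauge transformations relating $L_{h_k}^*A^k$ to $A^k$ have locally bounded derivatives of all orders, because both sequences of connections converge. A subsequence therefore converges to an isomorphism between $L_h^*A^\infty$ and $A^\infty$. By Proposition~\ref{symmetric}, $A^\infty$ is standard. Hence $b=0$, that is, $\alpha'=2r^2s^2/t^2$. Now Proposition~\ref{bound} applies to the non-flat instanton given by (iii) for $F$ itself, and \eqref{tau} yields $s>t$.
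\end{proof}

\begin{rmrk}\label{small}
For example, the metric of Family II with $r=t=v=1$ and $s^2=2$ is a solution with $\alpha'=4$ and $\tau^2=3$. The restriction $s=t$ in \cite[Theorem 4.4]{UV1} comes from the particular connections tested there. The proof above also shows that if $\alpha'\ne2r^2s^2/t^2$ and $n$ is given, then $\delta_\lambda^*F$ carries no solution of rank $n$ once $\lambda$ is small enough.
\end{rmrk}

A \emph{balanced class} is the class in $H^{2,2}_{BC}(N,\mathbb R)$ of the square of a balanced metric, invariant or not.

\begin{cor}\label{classes}
Fix an invariant complex structure on $N$, a holomorphic volume form $\Psi$, and constants $\alpha'>0$ and $\tau\in\mathbb R$. Every balanced class equals $[\|\Psi\|_FF^2]$ for exactly one invariant metric $F$ such that $(F,A_\tau,\alpha')$ is a solution.
\end{cor}

\begin{proof}
By symmetrization the class contains a positive invariant $(2,2)$-form, which can be written as $\|\Psi\|_{F_0}F_0^2$ with $F_0$ invariant and balanced. Take a basis in which $F_0$ has the form \eqref{F}; this only rescales $\nu$, and hence $\tau$. By \eqref{ddc}, the invariant $dd^c$-exact $(2,2)$-forms are spanned by $\sigma_1\sigma_2$ and $\sigma_1\sigma_3$. Also, $\|\Psi\|_F$ is a fixed multiple of $(r^2\Delta)^{-1/2}$. So by \eqref{F2} the invariant metrics that give the class are the metrics \eqref{F} with the same values of $v$ and $c=\Delta/r^2$ as $F_0$.

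Put $k=s^2/t^2$. By Proposition~\ref{bound} we need $k\ge1$ and $r^2=\alpha'/(2k)$. Then $kt^4=|v|^2+c\,\alpha'/(2k)$, so $k$ determines $F$. Equation \eqref{tau} becomes $\alpha'\tau^2=4t^2(k^2-1)$, or equivalently
$$\frac{\alpha'^2\tau^4}{16}=\Big(k-\frac1k\Big)^2\Big(k|v|^2+\frac{c\,\alpha'}2\Big).$$
The right-hand side is an increasing bijection from $[1,\infty)$ onto $[0,\infty)$.
\end{proof}

\subsection{Metrics that are not solutions for any instanton}

The compactness argument above needs a bound on the rank. The next obstruction is independent of the rank and of the lattice.

\begin{thrm}\label{none}
There is an absolute constant $p_0>0$ with the following property. If $F$ is given by \eqref{F} with $v=0$ and $s/t<p_0$, then there is no solution $(F,A,\alpha')$ on $N$, for any Hermitian vector bundle and any $\alpha'>0$.
\end{thrm}

\begin{proof}
Suppose that there is a solution with $p=s/t\le1$. Rescaling $F$ and $\alpha'$ together, we may assume $r=1$. With $q=\eps/p$, the unitary coframe $(\theta^1,\theta^2,\theta^3)=(\omega^1,s\omega^2,t\omega^3)$ satisfies
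$$d\theta^1=0,\qquad d\theta^2=p(\theta^{13}+\theta^{1\bar3}),\qquad d\theta^3=iq(\theta^{1\bar2}-\theta^{2\bar1}).$$
By \eqref{ab}, $P_{23}=0$, $P_{12}=16-32/(\alpha'p^2)$ and $P_{13}=16-32p^2/\alpha'$. Moreover $\alpha'\ge2/p^2$ by Proposition~\ref{bound}. Writing $w_j=M_{j\bar3}$, we deduce from \eqref{pos} that at every point
\begin{equation}\label{size}
\sum_{j,k}|M_{j\bar k}|^2\le32,\qquad \sum_j|w_j|^2\ge8(1-p^4).
\end{equation}

Let $D_j$ and $D_{\bar j}$ be the covariant derivatives along the dual frame and its conjugate. The coefficients of $\theta^{jk\bar3}$ in the Bianchi identity give
\begin{equation}\label{B1}
D_1w_2-D_2w_1=0,\qquad D_1w_3-D_3w_1=-p\,w_2,\qquad D_2w_3-D_3w_2=0.
\end{equation}
Adding the coefficients of $\theta^{13\bar1}$ and $\theta^{23\bar2}$, using $\sum M_{j\bar j}=0$ and taking adjoints, we get
\begin{equation}\label{B2}
D_{\bar1}w_1+D_{\bar2}w_2+D_{\bar3}w_3=-p\,(M_{1\bar2}+M_{2\bar1}).
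\end{equation}
The coefficients of $\theta^{12\bar1}$, $\theta^{12\bar2}$ and $\theta^{13\bar2}$ give
\begin{equation}\label{B3}
\begin{gathered}
iq\,w_1=D_1M_{2\bar1}-D_2M_{1\bar1},\qquad iq\,w_2=D_1M_{2\bar2}-D_2M_{1\bar2},\\
iq\,w_3=D_1M_{3\bar2}-D_3M_{1\bar2}+p\,M_{2\bar2}.
\end{gathered}
\end{equation}

We use the $L^2$ product for the invariant measure of total mass one, so that $D_j^*=-D_{\bar j}$. All implied constants below are absolute, by \eqref{size} and the inequality $|[X,Y]|\le2|X||Y|$. Up to curvature terms, which are operators of norm $O(1)$, we have
$$[D_{\bar j},D_j]\equiv0,\quad [D_{\bar2},D_3]\equiv0,\quad [D_{\bar1},D_3]\equiv-pD_{\bar2},\quad [D_{\bar1},D_2]\equiv-iq(D_3-D_{\bar3}).$$
The first relation gives
\begin{equation}\label{bar}
\|D_jw_k\|^2=\|D_{\bar j}w_k\|^2+O(1).
\end{equation}
Define the Hermitian matrix
$$c_{jk}=\langle D_{\bar j}w_j,D_{\bar k}w_k\rangle-\langle D_kw_j,D_jw_k\rangle=\langle[D_{\bar j},D_k]w_j,w_k\rangle .$$
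Then $c_{jj}$ and $c_{23}$ are $O(1)$, and $c_{13}=p\langle w_1,D_2w_3\rangle+O(1)$.

Adding the squared norms of \eqref{B2} and of the last two equations in \eqref{B1} yields
$$\sum_{j=1,2}\big(\|D_jw_3\|^2+\|D_3w_j\|^2\big)+\|D_{\bar3}w_3\|^2+\|D_{\bar1}w_1+D_{\bar2}w_2\|^2+2\Re(c_{13}+c_{23})=O(1).$$
The term $c_{13}$ is absorbed by $\|D_2w_3\|^2$, so every term in this sum is $O(1)$. By \eqref{bar}, $\|D_3w_j\|$ and $\|D_{\bar3}w_j\|$ are $O(1)$ for all $j$. Consequently $c_{13}=O(1)$ and $c_{12}=O(|q|)$.

Adding now the squared norms of \eqref{B2} and of all three equations in \eqref{B1} yields
$$\sum_{j,k}\|D_jw_k\|^2+\sum_{j,k}c_{jk}=O(1).$$
Together with \eqref{bar}, this shows that $\|D_{\bar j}w_k\|=O(|q|^{1/2})$ for all $j,k$. Finally, we take the product of each equation in \eqref{B3} with the corresponding $w_j$ and integrate by parts. The result is $|q|\,\|w_j\|^2=O(|q|^{1/2})$. By \eqref{size}, $8(1-p^4)=O(p^{1/2})$, which is impossible for small $p$.
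\end{proof}

\begin{rmrk}\label{open}
We do not know whether a single invariant metric can carry a solution with $\alpha'>2r^2s^2/t^2$. This is the only possibility left by Proposition~\ref{bound}. By Proposition~\ref{symmetric}, the lift to $G$ of such an instanton could not be preserved up to isomorphism by $U$. It is excluded in the situations of Remark~\ref{small} and Theorem~\ref{none}, but we have not excluded it in general.
\end{rmrk}

\subsection{Solutions near any invariant balanced metric}

We return to the metrics \eqref{Fx}. For them the system can be reduced to one ordinary differential equation.

\begin{prop}\label{ode}
Let $\alpha'>0$. Suppose that $r^2\Delta$, $r^2v$ and $\mu r^2s^2$ are constant, and that
\begin{gather}
2r^2s^2=\alpha't^2,\qquad (r^2s^2)'=4\eps\Delta\Im u,\label{alg}\\
|u'-2|^2=\frac{4t^2}{s^4}\Big(t^2+\frac{\alpha'}4\mu^2-\frac{\alpha'}{16}\kappa+\eps(s^2\Im u)'\Big).\label{speed}
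\end{gather}
Then $(F,A_\mu,\alpha')$ is a solution, where $F$ is given by \eqref{Fx}.
\end{prop}

\begin{proof}
Conditions (a) and (b) follow from Lemmas~\ref{bal} and~\ref{Amu}. By Proposition~\ref{chern} and Lemma~\ref{Amu}, condition (c) says that $F-\frac{\alpha'}4(\beta-\mu^2\sigma_3)$ is $dd^c$-closed. The first equation in \eqref{alg} cancels the terms in $\sigma_\psi$, and this form becomes
$$-\frac{|r^2v|^2}{r^2\Delta}\,\sigma_1+\Re(v\,\psi\wedge\omega^{\bar3})-\eps s^2(\Im u)\gamma+\Big(t^2+\frac{\alpha'}4\mu^2-\frac{\alpha'}{16}\kappa-\frac{s^4}{4t^2}|u'-2|^2\Big)\sigma_3.$$
The first summand is closed, and the second is $dd^c$-closed by \eqref{rules}. The sum of the other two is $dd^c$-closed by \eqref{rules} and \eqref{speed}.
\end{proof}

\begin{thrm}\label{dense}
Let $(J,F_0)$ be any invariant balanced structure on $N$, with coefficients $r_0,s_0,t_0,v_0$ in \eqref{F}, and let $\alpha'=2r_0^2s_0^2/t_0^2$. There is a sequence of smooth solutions $(F_m,A_{\mu_m},\alpha')$ on $(N,J)$, with constant dilaton and non-flat instanton, such that
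$$\|F_m-F_0\|_{C^0}=O(1/m),\qquad F_m^3=F_0^3,\qquad [F_m^2]=[F_0^2]\in H^{2,2}_{BC}(N,\mathbb R).$$
\end{thrm}

\begin{proof}
Fix $\tau\ne0$ with $\tau^2>2(s_0^4-t_0^4)/(r_0^2s_0^2)$, and put $\Delta_0=s_0^2t_0^2-|v_0|^2$. We take a positive periodic function $\Delta(x)$ as the unknown, and define $r,v,s,t,\mu$ as smooth functions of $\Delta$ by
$$r^2=\frac{r_0^2\Delta_0}{\Delta},\quad v=\frac{v_0\Delta}{\Delta_0},\quad \frac{s^2}{t^2}=\frac{\alpha'}{2r^2},\quad s^2t^2=\Delta+|v|^2,\quad \mu=\frac{\tau r_0^2s_0^2}{r^2s^2}.$$
At $\Delta=\Delta_0$ they take the values $r_0,v_0,s_0,t_0,\tau$. We have $\kappa=k(\Delta)\Delta'^2$ with $k>0$, and
$$r^4s^4=\frac{\alpha'r_0^2}2\Big(\Delta_0+\frac{|v_0|^2\Delta}{\Delta_0}\Big).$$
The second equation in \eqref{alg} therefore defines $\Im u=c(\Delta)\Delta'$, where $c$ vanishes identically if $v_0=0$ and vanishes nowhere if $v_0\ne0$. The only remaining hypothesis of Proposition~\ref{ode} is \eqref{speed}. It reads $(2-\Re u')^2=\mathcal E$, where
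$$\mathcal E=\frac{4t^2}{s^4}\Big(t^2+\frac{\alpha'}4\mu^2-\frac{\alpha'}{16}k\Delta'^2+\eps(s^2c\Delta')'\Big)-\big((c\Delta')'\big)^2 .$$
This has a smooth periodic solution $\Re u$ whenever $\mathcal E>0$ and $\sqrt{\mathcal E}$ has mean value 2. For $\Delta\equiv\Delta_0$ the function $\mathcal E$ is the constant $\mathcal E_0=4t_0^4/s_0^4+2r_0^2\tau^2/s_0^2$, which exceeds 4 by the choice of $\tau$.

Let $y$ be a smooth $\ell$-periodic function of mean zero, and let $y_1,y_2$ be its first and second periodic primitives of mean zero. For $m\in\mathbb N$ and $\vartheta\in[0,1]$ set
$$\Delta=\Delta_0+\frac{\vartheta}{m}\,y_1(mx)\ \text{ if }v_0=0,\qquad \Delta=\Delta_0+\frac{\vartheta}{m^2}\,y_2(mx)\ \text{ if }v_0\ne0 .$$
In both cases, uniformly in $x$ and $\vartheta$,
$$\mathcal E=Q\big(\vartheta\,y(mx)\big)+O(1/m),\qquad Q(Y)=\mathcal E_0+c_1Y-c_2Y^2,$$
where $c_1$ and $c_2$ do not depend on $y$. In the first case $c_2=\alpha't_0^2k(\Delta_0)/(4s_0^4)$, and in the second $c_2=c(\Delta_0)^2$. Thus $c_2>0$, and $Q$ has roots $Y_-<0<Y_+$.

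Choose $y$ with values in $(Y_-,Y_+)$ and such that $\sqrt{Q(y)}$ has mean value less than 2. It suffices to mollify a step function of mean zero with values $(1-\delta)Y_\pm$, for small $\delta>0$. For large $m$, the functions $\Delta$ and $\mathcal E$ are then positive for all $\vartheta\in[0,1]$. The mean value of $\sqrt{\mathcal E}$ is greater than 2 at $\vartheta=0$ and less than 2 at $\vartheta=1$, so it equals 2 at some $\vartheta_m$. For this value let $\Re u$ be the primitive of $2-\sqrt{\mathcal E}$ such that $\Delta\Re u$ has mean zero. Proposition~\ref{ode} gives a solution $(F_m,A_{\mu_m},\alpha')$, and the instanton is non-flat because $\tau\ne0$.

The function $\Re u$ has period $\ell/m$ and bounded derivative, and it vanishes somewhere, so it is $O(1/m)$. The functions $\Delta-\Delta_0$ and $\Im u$ are $O(1/m)$ as well, which proves the estimate. The volume forms agree by Lemma~\ref{bal}. Finally, $r^2v$ is constant, $\Delta$ has mean $\Delta_0$, and $\Delta u$ has mean zero by \eqref{alg} and the choice of $\Re u$. By \eqref{F2}, the symmetrization of $F_m^2$ differs from $F_0^2$ by a constant combination of $\sigma_1\sigma_2$ and $\sigma_1\sigma_3$, and these forms are $dd^c$-exact by \eqref{ddc}.
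\end{proof}

\end{document}
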